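\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}[1]{\langle #1\rangle}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tod}{\overset{d}{\underset{n\to\infty}{\longrightarrow}}}

\title{On the critical regularity for mesoscopic linear statistics of random permutation matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bahier and Najnudel proved a Gaussian and a non-Gaussian limit theorem for mesoscopic linear statistics of Ewens permutation matrices, with test functions of class $\mathcal C^2$. We find the regularity which these theorems require. It is $H^{1/2}$ with an additional weight $\log^\gamma|\lambda|$ on the frequencies: after a suitable centering, the theorems hold at all mesoscopic scales if and only if $\gamma\geq\gamma_*$, where $\gamma_*=3.8473\ldots$ is explicit. At the scale $(\log n)^{-\beta}$, the critical exponent for the non-Gaussian limit is $\max(2,\gamma_*-\beta)$, and at polynomial scales this limit holds if and only if $\gamma\geq2$. We also give necessary and sufficient conditions for an individual test function, and we treat principal eigenangles in the whole mesoscopic range.
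\end{abstract}

\subsection*{Notation}
We write $A\ll B$ or $A=\cO(B)$ if $|A|\leq CB$, and $A\asymp B$ if $A\ll B\ll A$. The constant $C$ may depend on $\theta$, $f$, $\gamma$ and other fixed parameters, but never on $n$ or on the scale $\delta$. We put $\tr{u}:=\max(-1,\min(u,1))$, so that $\tr u^2=\min(1,u^2)$.

The letter $p$ denotes a prime. For an integer $m\geq1$, $\omega(m)$ and $\Omega(m)$ count the prime factors of $m$ without and with multiplicity, and $\tau(m)$ counts its divisors. We write $m_P$ for the largest divisor of $m$ with no prime factor above $P$, and $\omega_P(m):=\omega(m_P)$, $\tau_P(m):=\tau(m_P)$. Mertens' estimates are used without comment.

\section{Introduction}

The eigenvalues of a permutation matrix are determined by its cycle lengths, which makes their fluctuations accessible to exact analysis. Wieand \cite{W} proved a central limit theorem for the number of eigenvalues in a fixed arc, and Bahier \cite{B} studied shrinking arcs. Ben Arous and Dang \cite{BD} showed that, under the Ewens measures, smooth macroscopic statistics have non-Gaussian infinitely divisible limits. The work closest to ours is that of Bahier and Najnudel \cite{BN} on mesoscopic statistics. They assume that $f\in\mathcal C^2$, that $f',f''\in L^1$ and that $|f(x)|\ll(1+|x|)^{-\alpha}$ with $\alpha>1$. They obtain a Gaussian limit if $f(0)\neq0$, and a functional of a scale-invariant Poisson process if $f(0)=0$.

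For other ensembles, the regularity needed in such theorems is well understood. For the Circular Unitary Ensemble, the macroscopic central limit theorem holds exactly on the Sobolev space $H^{1/2}$, by Diaconis and Evans \cite{DE}. For Wigner matrices with smooth entry distribution, $H^{1/2+\eps}$ is enough in the bulk, by Landon and Sosoe \cite{LS}. For permutation matrices, the Sobolev condition given in \cite{BD} is $H^s$ with $s>1$, and we know of no weakening of the hypotheses of \cite{BN}. In this article we locate the threshold. It lies slightly above $H^{1/2}$, and its position is governed by the prime factors of the cycle lengths.

Fix $\theta>0$. Let $\sigma_n\in\mathfrak S_n$ follow the Ewens distribution, which gives to a permutation with $K$ cycles a probability proportional to $\theta^K$. Let $m_n(e^{ix})\geq0$ be the multiplicity of $e^{ix}$ as an eigenvalue of the matrix of $\sigma_n$. A positive sequence $(\delta_n)$ is \emph{mesoscopic} if $\delta_n\to0$ and $n\delta_n\to\infty$. We write $\delta=\delta_n$ and $L=1/\delta$, and we assume $L\geq1$. All test functions satisfy
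\begin{equation}\label{eq:hyp}
\left\{\begin{array}{l}
f:\mathbb R\to\mathbb R\text{ is continuous},\\
|f(x)|\leq g(|x|)\text{ with $g$ bounded, nonincreasing and integrable on }\mathbb R_+.
\end{array}\right.
\end{equation}
The two statistics of \cite{BN} are
\[
X_n:=\sum_{x\in\mathbb R}m_n(e^{ix})f\Big(\frac{x}{2\pi\delta}\Big),\qquad
X'_n:=\sum_{x\in(-\pi,\pi]}m_n(e^{ix})f\Big(\frac{x}{2\pi\delta}\Big).
\]
As in that paper, we set $\hat f(\lambda):=\int f(x)e^{-2i\pi\lambda x}dx$ and, for $x>0$,
\[
\Xi_f(x):=\sum_{k\in\mathbb Z}f(kx)-f(0)\mathbf 1_{x>1}-\frac{\hat f(0)}{x}.
\]
We also put
\[
u_\ell:=\Xi_f(L/\ell),\qquad b_n:=\theta\sum_{\ell\leq n}\frac{\tr{u_\ell}}{\ell}.
\]
Let $\mathcal X$ be a Poisson process of intensity $\theta\,dx/x$ on $(0,\infty)$. When $\int_0^\infty\tr{\Xi_f(x)}^2dx/x<\infty$, we denote by $Z_f$ the compensated sum of $\Xi_f$ over $\mathcal X$, whose law is given by
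\[
\E e^{itZ_f}=\exp\Big(\theta\int_0^\infty\big(e^{it\Xi_f(x)}-1-it\tr{\Xi_f(x)}\big)\frac{dx}x\Big).
\]

We measure regularity by
\[
\|f\|_\gamma^2:=\sum_{j\geq0}(j+1)\log^\gamma(j+2)\,c_j^2,\qquad c_j:=\sup_{j\leq|\lambda|\leq j+1}|\hat f(\lambda)|.
\]
If $f$ has compact support, then $\hat f$ is the convolution of itself with a Schwartz function, so $\|f\|_\gamma$ is finite if and only if
\[
\int_{\mathbb R}(1+|\lambda|)\log^\gamma(2+|\lambda|)\,|\hat f(\lambda)|^2d\lambda<\infty .
\]
Thus $\gamma=0$ corresponds to $H^{1/2}$, and $H^{1/2+\eps}$ gives every $\gamma$. Finally, let
\[
y:=\frac{1+\sqrt{1+4e}}2,\qquad z:=\frac y{y-1}=\frac{y^2}e,\qquad \gamma_*:=y+e\log z=3.8473\ldots
\]
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $(\delta_n)$ be mesoscopic, and put
\[
\beta:=\liminf_{n\to\infty}\frac{\log(1/\delta_n)}{\log\log n}\in[0,\infty],\qquad \gamma(\beta):=\max(2,\gamma_*-\beta).
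\]
In (i) and (ii), assume that $f$ satisfies \eqref{eq:hyp} and $\|f\|_\gamma<\infty$, where either $\gamma>\gamma(\beta)$, or $\gamma=\gamma(\beta)$ and $\beta\in\{0\}\cup(2,\infty]$.
\begin{enumerate}
\item[(i)] If $f(0)\neq0$, then
\[
\frac{X_n-n\delta\hat f(0)-\theta f(0)\log L-b_n}{\sqrt{\theta f(0)^2\log L}}\tod\mathcal N(0,1).
\]
\item[(ii)] If $f(0)=0$, then $Z_f$ is well defined and
\[
X_n-n\delta\hat f(0)-b_n\tod Z_f.
\]
\item[(iii)] If $\gamma<\gamma(\beta)$, there is a continuous compactly supported $f$ with $\|f\|_\gamma<\infty$ and $f(0)=0$ such that $X_n-\kappa_n$ is not tight, whatever the constants $\kappa_n$. If moreover $\beta=0$, there is also such a function with $f(0)=1$ for which $(X_n-\kappa_n)/\sqrt{\log L}$ is never tight.
\end{enumerate}
\end{theorem}

Hence each of (i) and (ii) holds for all $f$ with $\|f\|_\gamma<\infty$ and all mesoscopic sequences if and only if $\gamma\geq\gamma_*$. For $\delta_n=n^{-a}$ with $0<a<1$, (ii) holds for all such $f$ if and only if $\gamma\geq2$. In particular, $H^{1/2}$ is insufficient for (ii) at every mesoscopic scale. We do not decide the borderline case $\gamma=\gamma(\beta)$ when $0<\beta\leq2$, and we do not claim that the hypothesis is sharp for (i) when $\beta>0$.

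For an individual function there is an exact criterion, with no regularity assumption.

\begin{theorem}\label{thm:iff}
Let $f$ satisfy \eqref{eq:hyp}.
\begin{enumerate}
\item[(i)] Suppose $f(0)\neq0$. For every mesoscopic sequence there are constants $\kappa_n$ such that $(X_n-\kappa_n)/\sqrt{\theta f(0)^2\log L}$ converges in law to $\mathcal N(0,1)$, if and only if
\begin{equation}\label{eq:crit1}
\lim_{\delta\to0}\ \sum_{\ell>L}\frac1\ell\min\Big(1,\frac{u_\ell^2}{\log L}\Big)=0.
\end{equation}
\item[(ii)] Suppose $f(0)=0$. For every mesoscopic sequence there are constants $\kappa_n$ such that $X_n-\kappa_n$ converges in law, if and only if
\begin{equation}\label{eq:crit2}
\lim_{R\to\infty}\limsup_{\delta\to0}\sum_{\ell>RL}\frac{\min(1,u_\ell^2)}\ell=0.
\end{equation}
In this case, the conclusion of Theorem \ref{thm:main} (ii) holds.
\end{enumerate}
\end{theorem}

For linear combinations of cycle counts with coefficients independent of $n$, three-series criteria are known: see \cite{M} and \cite[Theorem 8.25]{ABT}. For general triangular arrays the problem is much harder, as discussed in \cite{BM}. Our argument uses the fact that convergence is required at all mesoscopic scales.

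Our last theorem says when the term $b_n$, which is absent from \cite{BN}, can be dropped, and it deals with $X_n'$.

\begin{theorem}\label{thm:comp}
Let $(\delta_n)$ be mesoscopic and let $f$ satisfy \eqref{eq:hyp}.
\begin{enumerate}
\item[(i)] If $\|f\|_\gamma<\infty$ with $\gamma>4$, then (i) and (ii) of Theorem \ref{thm:main} hold with $b_n$ replaced by $0$ and $Z_f$ by the a.s. absolutely convergent sum $\sum_{x\in\mathcal X}\Xi_f(x)$. If $f$ also has bounded variation, then
\begin{align*}
\E X_n&=n\delta\hat f(0)+\theta f(0)\log L+\cO(1),\\
\operatorname{Var}X_n&=\theta f(0)^2\log L+\cO(\sqrt{\log L}).
\end{align*}
When $\beta=0$, the exponent $4$ in the first assertion cannot be lowered.
\item[(ii)] If $f$ is $\mathcal C^2$ outside a compact set, with $f''$ integrable there, then
\[
X'_n=X_n-n\delta\int_{|x|>L/2}f(x)\,dx+\frac{f(L/2)-f(-L/2)}2\,m_n(-1)+\eta_n,
\]
where $\E\eta_n^2\to0$.
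\end{enumerate}
\end{theorem}

The term in $m_n(-1)$ disappears if $f$ is even, or if the eigenvalue $-1$ is shared equally between the angles $\pm\pi$. The limit theorems then pass to $X_n'$ in the whole mesoscopic range, with $\hat f(0)$ replaced by $\int_{-L/2}^{L/2}f$ in the centering. The corresponding statement in \cite[Theorem 1.1]{BN} assumes $\delta_n=o(n^{-1/\alpha})$.

The exponent $\gamma_*$ arises as follows. An $\ell$-cycle sees $\hat f$ at the points $k\ell\delta$, so a test function can act on many cycle lengths at once by charging integers $k\ell$ with many divisors. Lengths with about $a\log\log n$ prime factors occur in $\sigma_n$ when $a<e$, and not when $a>e$. The extremal functions pair these lengths with integers $k$ having about $y\log\log n$ prime factors. In the upper bounds we use multiplicative weights in the manner of Hall and Tenenbaum \cite{HT}. The untruncated quadratic forms involved are GCD sums, for which we refer to \cite{ABSW}.

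\section{Expression of $X_n$ in terms of the cycle counts}

Let $a_{n,\ell}$ be the number of $\ell$-cycles of $\sigma_n$. Each of them contributes $\sum_kf(kL/\ell)$ to $X_n$, and $\sum_\ell\ell a_{n,\ell}=n$. This gives the decomposition of \cite[Section 2]{BN}:
\begin{equation}\label{eq:dec}
X_n=n\delta\hat f(0)+f(0)N_n+Y_n,\qquad N_n:=\sum_{\ell<L}a_{n,\ell},\quad Y_n:=\sum_{\ell\leq n}u_\ell a_{n,\ell}.
\end{equation}

\begin{lemma}\label{lem:xi}
Assume \eqref{eq:hyp}. Then $\Xi_f$ is continuous except for a possible jump at $1$, $|\Xi_f(x)|\ll1/x$, and $x\Xi_f(x)\to0$ as $x\to0$. If $G$ is continuous and $|G(u)|\ll|u|$, then for fixed $R>0$,
\begin{equation}\label{eq:riemann}
\sum_{\ell\leq RL}\frac{G(u_\ell)}\ell\underset{\delta\to0}{\longrightarrow}\int_{1/R}^\infty G(\Xi_f(x))\frac{dx}x.
\end{equation}
If $\|f\|_\gamma<\infty$ with $\gamma>1$, then
\begin{equation}\label{eq:poisson}
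u_\ell=\frac\ell L\sum_{k\neq0}\hat f\Big(\frac{k\ell}L\Big)\qquad(\ell\geq L).
\end{equation}
\end{lemma}

\begin{proof}
We have $x\sum_{k>K}g(kx)\leq\int_{Kx}^\infty g$ for all integers $K\geq0$. This gives the locally uniform convergence of the series defining $\Xi_f$, and the bound. It also reduces the limit at $0$ to the convergence of Riemann sums of $f$ on a compact interval. The left side of \eqref{eq:riemann} is a Riemann sum of step $\delta$ for the function $t\mapsto G(\Xi_f(1/t))/t$, which is bounded on $(0,R]$ and has at most one discontinuity. Finally, if $\gamma>1$ then $\sum c_j<\infty$ by Cauchy--Schwarz. The continuous function $x\mapsto\sum_kf(x+kL/\ell)$ is then the sum of its Fourier series, and \eqref{eq:poisson} follows by taking $x=0$.
\end{proof}

\section{The Feller coupling and a tail condition}

Put $\pi_n:=\theta(\theta+1)\cdots(\theta+n-1)/n!\asymp(n+1)^{\theta-1}$. The Feller coupling realizes $(a_{n,\ell})_{\ell\leq n}$ together with independent Poisson variables $W_\ell$ of means $\theta/\ell$. We use three of its properties (see \cite[Lemma 4.4]{BD} and \cite[Section 3]{BN}):
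\begin{enumerate}
\item[(F1)] $\E|a_{n,\ell}-W_\ell|\ll(1+\pi_{n-\ell}/\pi_n)/n$ for $\ell\leq n$.
\item[(F2)] $a_{n,\ell}\leq W_\ell$, except for at most one $\ell$, for which $a_{n,\ell}=W_\ell+1$.
\item[(F3)] $\sum_{\ell\leq n}|a_{n,\ell}-W_\ell|$ is bounded in $L^2$.
\end{enumerate}
We shall also use that, for fixed $t_0>0$,
\begin{equation}\label{eq:J}
J(u):=\int_0^{t_0}(1-\cos tu)\,dt\asymp\tr u^2.
\end{equation}

\begin{lemma}\label{lem:feller}
Let $v_\ell$ be real numbers, possibly depending on $n$, such that $\frac1n\sum_{\ell\leq n}\tr{v_\ell}^2\to0$. Then, locally uniformly in $t$,
\[
\E\exp\Big(it\sum_{\ell\leq n}v_\ell a_{n,\ell}\Big)-\exp\Big(\theta\sum_{\ell\leq n}\frac{e^{itv_\ell}-1}\ell\Big)\longrightarrow0.
\]
If in addition $\sum_{\ell\leq n}\tr{v_\ell}^2/\ell\to\infty$, no centering makes $\sum v_\ell a_{n,\ell}$ tight. The same statements hold along subsequences.
\end{lemma}

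\begin{proof}
Since $a_{n,\ell}-W_\ell$ is an integer, for fixed $\eta\in(0,1)$ we get from (F1)
\begin{align*}
\E\min\Big(1,\Big|\sum_{\ell\leq n}v_\ell(a_{n,\ell}-W_\ell)\Big|\Big)
&\leq\sum_{\ell\leq n}|\tr{v_\ell}|\,\E|a_{n,\ell}-W_\ell|\\
&\ll\eta^\theta+\frac{1+\eta^{\theta-1}}n\sum_{\ell\leq n}|\tr{v_\ell}|,
\end{align*}
by treating separately the indices with $n-\ell+1\leq\eta n$. Letting $n\to\infty$ and then $\eta\to0$ proves the first claim. If some centering gave tightness, the characteristic functions would have modulus at least $3/4$ on an interval $[0,t_0]$. The sum $\sum_{\ell\leq n}(1-\cos tv_\ell)/\ell$ would then be bounded there, and \eqref{eq:J} would bound $\sum_{\ell\leq n}\tr{v_\ell}^2/\ell$.
\end{proof}

Applying the lemma to $v_\ell=\mathbf 1_{\ell<L}/\sqrt{\log L}$, we obtain for every mesoscopic sequence
\begin{equation}\label{eq:N}
\frac{N_n-\theta\log L}{\sqrt{\log L}}\tod\mathcal N(0,\theta).
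\end{equation}

\begin{proposition}\label{prop:tail}
Assume \eqref{eq:hyp}, and let $(\delta_n)$ be a mesoscopic sequence such that
\begin{equation}\label{eq:tail}
\lim_{R\to\infty}\limsup_{n\to\infty}\sum_{RL<\ell\leq n}\frac{\tr{u_\ell}^2}\ell=0.
\end{equation}
Then $Z_f$ is well defined and $Y_n-b_n$ converges in law to $Z_f$. Consequently, the conclusions (i) and (ii) of Theorem \ref{thm:main} hold.
\end{proposition}

\begin{proof}
By \eqref{eq:riemann} and \eqref{eq:tail}, $\int_0^\infty\tr{\Xi_f}^2dx/x$ is finite. The mean $\frac1n\sum_{\ell\leq n}\tr{u_\ell}^2$ is at most $RL/n$ plus the sum in \eqref{eq:tail}, so it tends to $0$. By Lemma \ref{lem:feller},
\[
\E e^{it(Y_n-b_n)}=\exp\Big(\theta\sum_{\ell\leq n}\frac{G(u_\ell)}\ell\Big)+o(1),\qquad G(u):=e^{itu}-1-it\tr u.
\]
Since $|G(u)|\ll\tr u^2$ for fixed $t$, \eqref{eq:riemann} and \eqref{eq:tail} show that this tends to $\E e^{itZ_f}$. We conclude by \eqref{eq:dec} and \eqref{eq:N}.
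\end{proof}

\section{Proof of Theorem \ref{thm:iff}}

Condition \eqref{eq:crit2} implies \eqref{eq:tail}, so it is sufficient. Under \eqref{eq:crit1}, the numbers $v_\ell=u_\ell/\sqrt{\log L}$ satisfy $\sum_{\ell\geq1}\tr{v_\ell}^2/\ell\to0$, because $|u_\ell|\ll\ell/L$ for $\ell\leq L$. By Lemma \ref{lem:feller}, $Y_n/\sqrt{\log L}-\theta\sum_{\ell\leq n}\tr{v_\ell}/\ell$ tends to $0$ in probability. With \eqref{eq:N}, this shows that \eqref{eq:crit1} is sufficient.

For the necessity we need a lemma of Erd\H os--Wintner type. It is closely related to the concentration estimate recalled in \cite[Section 2]{BM}. We give a direct proof by Hal\'asz's method, which was brought to permutations in \cite{M}.

\begin{lemma}\label{lem:halasz}
Let $(v_\ell)$ be a fixed real sequence with $v_\ell=o(\ell)$, and put $M_n(t):=\E\exp(it\sum_{\ell\leq n}v_\ell a_{n,\ell})$. If $|M_n(t)|\geq1/2$ for all $|t|\leq t_0$ and $n\geq n_0$, where $t_0>0$, then $\sum_\ell\tr{v_\ell}^2/\ell<\infty$.
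\end{lemma}

\begin{proof}
Fix $|t|\leq t_0$. The cycle index formula gives, for $|w|<1$,
\[
F(w):=\sum_{n\geq0}\pi_nM_n(t)w^n=\exp\Big(\theta\sum_{\ell\geq1}\frac{e^{itv_\ell}w^\ell}\ell\Big).
\]
Hence $wF'(w)=\theta F(w)\sum_\ell e^{itv_\ell}w^\ell$. For $r$ close to $1$, Parseval's identity on $|w|=r$ yields
\[
(1-r)^{-2\theta-1}\ll\sum_nn^2\pi_n^2|M_n(t)|^2r^{2n}\ll(1-r)^{-1}\max_{|w|=r}|F(w)|^2.
\]
So there is an angle $\varphi$ with $\sum_\ell r^\ell(1-\cos(tv_\ell+\ell\varphi))/\ell\leq C$, where $C$ depends only on $\theta$. Let $r\to1$ along a sequence for which these angles converge. By Fatou's lemma, we find $\varphi(t)\in\mathbb R/2\pi\mathbb Z$ such that $D(t,\varphi(t))\leq C$, where
\[
D(t,\varphi):=\sum_{\ell\geq1}\frac{1-\cos(tv_\ell+\ell\varphi)}\ell.
\]
The function $\sqrt D$ is even and subadditive, and $D(0,\varphi)=\infty$ for $\varphi\neq0$. Therefore $\varphi(t)$ is the only angle at which $D(t,\cdot)$ is finite, and $\varphi(t+t')=\varphi(t)+\varphi(t')$ whenever $t,t',t+t'\in[-t_0,t_0]$. As $D$ is lower semicontinuous, the graph of $\varphi$ is compact, so $\varphi$ is continuous. Thus $\varphi(t)=-\lambda t$ for some real $\lambda$. Integrating in $t$ and using \eqref{eq:J}, we get $\sum_\ell\tr{v_\ell-\lambda\ell}^2/\ell<\infty$. Since $v_\ell=o(\ell)$, this forces $\lambda=0$.
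\end{proof}

Assume now that the convergence in Theorem \ref{thm:iff} holds for every mesoscopic sequence. Put $v_\ell:=(u_\ell+f(0)\mathbf 1_{\ell<L})/\sqrt{\log L}$ in case (i), and $v_\ell:=u_\ell$ in case (ii). Let
\[
\Phi_{n,\delta}(t):=\Big|\E\exp\Big(it\sum_{\ell\leq n}v_\ell a_{n,\ell}\Big)\Big|.
\]
Along each mesoscopic sequence, $\Phi_{n,\delta}$ converges locally uniformly to a continuous function $\Phi$ with $\Phi(0)=1$. Using one sequence for even $n$ and another for odd $n$, we see that $\Phi$ does not depend on the sequence. Any sequence of pairs $(n,\delta)$ with $\delta\to0$ and $n\delta\to\infty$ has a subsequence which can be completed into a mesoscopic sequence. So $\Phi_{n,\delta}\to\Phi$ locally uniformly in this joint limit.

Choose $t_0>0$ with $\Phi\geq3/4$ on $[-t_0,t_0]$. For each small fixed $\delta$, Lemmas \ref{lem:xi} and \ref{lem:halasz} give $\sum_\ell\tr{v_\ell}^2/\ell<\infty$. By Kronecker's lemma, Lemma \ref{lem:feller} applies, and
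\[
\lim_{n\to\infty}\Phi_{n,\delta}(t)=\exp\Big(-\theta\sum_{\ell\geq1}\frac{1-\cos tv_\ell}\ell\Big).
\]
Taking logarithms and integrating over $[0,t_0]$, we deduce
\begin{equation}\label{eq:mass}
\sum_{\ell\geq1}\frac{J(v_\ell)}\ell\underset{\delta\to0}{\longrightarrow}-\frac1\theta\int_0^{t_0}\log\Phi(t)\,dt.
\end{equation}

In case (i), the right side equals $f(0)^2t_0^3/6$. Since $J(u)\sim u^2t_0^3/6$ as $u\to0$, the terms with $\ell\leq L$ already have this limit. The sum of the other terms thus tends to $0$, which is \eqref{eq:crit1}.

In case (ii), \eqref{eq:mass} and \eqref{eq:riemann} show that $I:=\int_0^\infty\tr{\Xi_f}^2dx/x$ is finite. By \eqref{eq:riemann} and a diagonal argument, there is a mesoscopic sequence, with $n\delta_n$ growing very slowly, along which $\sum_{\ell\leq n}\tr{u_\ell}^2/\ell\to I$. This sequence satisfies \eqref{eq:tail}, so $\Phi(t)=|\E e^{itZ_f}|$ by Proposition \ref{prop:tail}. The right side of \eqref{eq:mass} is therefore $\int_0^\infty J(\Xi_f)\,dx/x$. Subtracting \eqref{eq:riemann}, we obtain
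\[
\sum_{\ell>RL}\frac{J(u_\ell)}\ell\underset{\delta\to0}{\longrightarrow}\int_0^{1/R}J(\Xi_f(x))\frac{dx}x,
\]
and \eqref{eq:crit2} follows from \eqref{eq:J}. \qed

\section{Estimates on divisors}

In this section, $P\geq15$ is an integer and $\rho:=\log\log P$. Let $G$ be multiplicative, with $G(p^\nu)$ nondecreasing in $\nu\geq0$. Then $G(m)=\sum_{d\mid m}h(d)$ with $h\geq0$, so
\begin{equation}\label{eq:mean}
\sum_{m\leq x}G(m)\leq x\,\mu(G),\qquad\sum_{A\leq m\leq TA}\frac{G(m)}m\ll\mu(G)\log T
\end{equation}
for $A\geq1$ and $T\geq2$, where
\[
\mu(G):=\prod_p\Big(1+\sum_{\nu\geq1}\frac{G(p^\nu)-G(p^{\nu-1})}{p^\nu}\Big).
\]
In particular, $\mu(e^{\omega_P})\ll(\log P)^{e-1}$, $\mu(\tau_P^2)\ll(\log P)^3$ and $\mu(\tau_P^4)\ll(\log P)^{15}$.

The first lemma is a variant of the Hardy--Ramanujan inequality.

\begin{lemma}\label{lem:bad}
For $L\geq1$, $2\leq T\leq P$ and $K\geq0$,
\[
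\sum_{\substack{L\leq\ell\leq TL\\ \omega_P(\ell)>K}}\frac1\ell\ll e^{e\rho-K}\min\Big(\frac1{\sqrt\rho},\frac{\log T}{\log P}\Big).
\]
\end{lemma}

\begin{proof}
The second bound follows from \eqref{eq:mean} with $G=e^{\omega_P}$. For the first, write $\ell=\ell_P\ell'$. When $\ell_P$ is fixed, $\ell'$ lies in an interval $[A,PA]$ and has no prime factor $p\leq P$. The products $d\ell'$ with $d\leq P$ are distinct and lie in $[A,P^2A]$. Hence $(\sum_{d\leq P}1/d)(\sum1/\ell')\leq1+2\log P$, and $\sum1/\ell'\ll1$. Put $\Sigma:=\sum_{p\leq P}1/(p-1)=\rho+\cO(1)$. The sum of $1/\ell_P$ over the values of $\ell_P$ with exactly $i$ distinct prime factors is at most
\[
\frac{\Sigma^i}{i!}=e^{-i}\frac{(e\Sigma)^i}{i!}\ll e^{-i}\frac{e^{e\Sigma}}{\sqrt\Sigma}.
\]
It remains to sum over $i>K$.
\end{proof}

\begin{lemma}\label{lem:weight}
Let $B$ be the multiplicative function with $B(p)=1/y$ and $B(p^\nu)=p^{-\nu/4}$ for $p\leq P$ and $\nu\geq2$, and with $B(p^\nu)=1$ for $p>P$. For all $\Lambda\geq P$, $m\geq1$ and $K\geq1$,
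\[
\sum_{k\leq\Lambda}\frac1{kB(k)}\ll(\log P)^{y-1}\log\Lambda,\qquad
\sum_{\substack{k\mid m_P\\ \omega(m_P/k)\leq K}}B(k)\ll\frac{z^K}{\sqrt K}.
\]
\end{lemma}

\begin{proof}
The first sum is at most $\prod_{p\leq P}(1+y/p+\cO(p^{-3/2}))\prod_{P<p\leq\Lambda}(1-1/p)^{-1}$, which gives the first bound. For the second, consider the polynomial
\[
Q(\xi):=\sum_{k\mid m_P}B(k)\Big(\frac\xi z\Big)^{\omega(m_P/k)}=\prod_{p^\nu\|m_P}\Big(B(p^\nu)+\frac\xi z\sum_{0\leq i<\nu}B(p^i)\Big).
\]
Suppose that $n_1$ factors have $\nu=1$ and $n_2$ factors have $\nu\geq2$. Since $1/y+1/z=1$, the product of the former is the generating function of a binomial law, and its coefficients are $\cO((1+n_1)^{-1/2})$. At $\xi=1$, each of the latter is at most
\[
\frac1z\Big(1+\frac1y\Big)+\sum_{i\geq2}p^{-i/4}=1-y^{-2}+\cO(p^{-1/2}).
\]
As $1-y^{-2}<0.8$, their product at $\xi=1$ is $\cO(0.9^{n_2})$. So all coefficients of $Q$ are $\cO((1+n_1+n_2)^{-1/2})$. Since $Q$ has degree $n_1+n_2$, the coefficient of $\xi^i$ is $\cO((1+i)^{-1/2})$. Multiply it by $z^i$ and sum over $i\leq K$.
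\end{proof}

The next lemma says that almost every short interval has a normal divisor sum once boundedly many of its elements are removed. The separation of small and large primes in its proof goes back to Erd\H os \cite{E}.

\begin{lemma}\label{lem:split}
Fix $\beta'>0$ and $\eps>0$, and put $s:=\lceil16/\eps\rceil$. Let $H:=\lceil(\log P)^{\beta'}\rceil$ and $\mathcal J_i:=\{iH+1,\dots,iH+H\}$ for $i\geq0$. If $P$ is large enough, the positive integers can be partitioned into sets $\cM_1,\cM_2,\cM_3$ such that
\[
|\cM_1\cap\mathcal J_i|\leq s,\qquad\sum_{m\in\cM_2\cap\mathcal J_i}\tau_P(m)\leq H(\log P)^{1+2\eps}\qquad(i\geq0),
\]
and $|\cM_3\cap[1,x]|\ll x(\log P)^{-15}$ for $x\geq P^{1/4}$.
\end{lemma}

\begin{proof}
Write $m_P=m'm''$, where $m'$ collects the prime factors in $(H,P^{1/\rho^3}]$. The other primes up to $P$ have $\sum1/p\ll\log\rho$. Thus $G(m)=\tau(m'')^s$ has $\mu(G)\leq\rho^{\cO(1)}$, while $G(m)=2^{\Omega(m')}$ has $\mu(G)\ll\log P$. By \eqref{eq:mean} and Markov's inequality, all but $\cO(x(\log P)^{-15})$ integers $m\leq x$ satisfy
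\[
\tau(m'')\leq(\log P)^\eps\qquad\text{and}\qquad\Omega(m')\leq\rho^2.
\]
Put the exceptions in $\cM_3$. For the other integers, $m'\leq P^{1/\rho}$, so $\tau_P(m)\leq(\log P)^\eps\tau^\flat(m)$. Here $\tau^\flat(m)$ counts the divisors $d\leq P^{1/\rho}$ of $m$ which have no prime factor $p\leq H$.

Let $h_1,\dots,h_s\in\{1,\dots,H\}$ be distinct. If $d_\nu$ is such a divisor of $iH+h_\nu$ for each $\nu$, then $d_1,\dots,d_s,H$ are pairwise coprime. So $i$ is confined to one residue class modulo $d_1\cdots d_s\leq P^{s/\rho}$. For $Y\geq P^{1/5}$ and large $P$, it follows that
\[
\sum_{0\leq i\leq Y}\ \prod_{\nu=1}^s\tau^\flat(iH+h_\nu)\leq2Y\Big(\sum_{d\leq P^{1/\rho}}\frac1d\Big)^s\leq2Y(\log P)^s.
\]
In each $\mathcal J_i$, mark $s$ elements with the largest values of $\tau^\flat$, and let $\Delta_i$ be the sum of $\tau^\flat$ over the unmarked elements. Any sum of $\tau^\flat$ over $\mathcal J_i$ which omits fewer than $s$ terms is at least $\Delta_i$. Summing successively over $h_s,\dots,h_1$, we get
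\[
\Delta_i^s\leq\sum_{h_1,\dots,h_s\text{ distinct}}\ \prod_{\nu=1}^s\tau^\flat(iH+h_\nu).
\]
Hence at most $2Y(\log P)^{-16}$ indices $i\leq Y$ have $\Delta_i>H(\log P)^{1+\eps}$. Add the corresponding intervals $\mathcal J_i$ to $\cM_3$. Taking $Y=x/H$ shows that $\cM_3$ still has the required size. Among the remaining integers, put the marked ones in $\cM_1$ and the others in $\cM_2$.
\end{proof}

\section{Proof of Theorem \ref{thm:main} (i) and (ii)}\label{sec:upper}

By Proposition \ref{prop:tail}, it suffices to check \eqref{eq:tail}. Let $I_j$ be the set of integers in $[jL,(j+1)L)$, so that $|I_j|\leq2L$. Put $\Lambda_r:=\lfloor\exp(e^r)\rfloor$ and, for $r\geq1$,
\[
\cB_r:=\bigcup_{\Lambda_{r-1}\leq j<\Lambda_r}I_j,\qquad S_r:=\sum_{\Lambda_{r-1}\leq j<\Lambda_r}jc_j^2.
\]
Then $\sum_re^{\gamma r}S_r\ll\|f\|_\gamma^2$. For a set of integers $\cM$, define
\[
U_\ell(\cM):=\frac\ell L\sum_{k\geq1:\ k\ell\in\cM}c_{\lfloor k\ell/L\rfloor}.
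\]
By \eqref{eq:poisson},
\begin{equation}\label{eq:blocks}
|u_\ell|\leq2\sum_{r\geq q}U_\ell(\cB_r)\qquad(\ell\geq\Lambda_{q-1}L).
\end{equation}

\begin{lemma}\label{lem:CS}
Let $\cM\subset\cB_r$, let $\cL$ be a set of integers $\ell\geq L$, and let $15\leq P\leq\Lambda_r$. Assume that $P=\Lambda_r$ or $\cL\subset[1,P]$. Then each $m\in\cM$ has at most $\tau_P(m)$ divisors in $\cL$, and
\begin{align}
\sum_{\ell\in\cL}\frac{U_\ell(\cM)}\ell&\ll S_r^{1/2}\Big(\sum_{m\in\cM}\frac{\tau_P(m)^2}m\Big)^{1/2},\label{eq:CS1}\\
\sum_{\ell\in\cL}\frac{U_\ell(\cM)^2}\ell&\ll e^rS_r\max_j\frac{\#\{(k,\ell):\ell\in\cL,\ k\ell\in\cM\cap I_j\}}L.\label{eq:CS2}
\end{align}
If moreover $\omega_P(\ell)\leq K$ for all $\ell\in\cL$, where $K\geq1$, then
\begin{equation}\label{eq:CS3}
\sum_{\ell\in\cL}\frac{U_\ell(\cM)^2}\ell\ll e^rS_r(\log P)^{y-1}\frac{z^K}{\sqrt K}\max_j\frac{|\cM\cap I_j|}L.
\end{equation}
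\end{lemma}

\begin{proof}
If $m=k\ell\in\cM$ with $\ell\in\cL$, then $k\leq\Lambda_r$. So either $k\leq P$ for all such factorizations, or $\ell\leq P$ for all of them. In both cases, the factorization of $m$ is determined by the divisor $k_P$ of $m_P$, and $\omega_P(\ell)=\omega(m_P/k_P)$. This proves the first claim.

The left side of \eqref{eq:CS1} is therefore at most $L^{-1}\sum_{m\in\cM}\tau_P(m)c_{\lfloor m/L\rfloor}$. We apply Cauchy--Schwarz and use $L^{-2}\sum_{m\in\cB_r}mc_{\lfloor m/L\rfloor}^2\leq4S_r$.

For any positive weight $B$, Cauchy--Schwarz in the variable $k$ gives
\[
\sum_{\ell\in\cL}\frac{U_\ell(\cM)^2}\ell\leq\Big(\sum_{k\leq\Lambda_r}\frac1{kB(k)}\Big)\sum_{\Lambda_{r-1}\leq j<\Lambda_r}\frac{2jc_j^2}L\sum_{m\in\cM\cap I_j}\ \sum_{\substack{k\ell=m\\ \ell\in\cL}}B(k).
\]
The choice $B=1$ yields \eqref{eq:CS2}. The weight of Lemma \ref{lem:weight} satisfies $B(k)=B(k_P)$ and yields \eqref{eq:CS3}.
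\end{proof}

The three cases below cover the hypotheses of the theorem.

\subsubsection*{The case $\gamma\geq\gamma_*$}

For $1\leq q\leq r$, put
\[
K_{q,r}:=er+\frac45\log r-\frac{r-q}{10}\geq2r.
\]
Call $\ell\in\cB_q$ \emph{bad} if $\omega_{\Lambda_r}(\ell)>K_{q,r}$ for some $r\geq q$, and \emph{good} otherwise. Apply Lemma \ref{lem:bad} with $T=\Lambda_q$ and $P=\Lambda_r$. Since $\min(r^{-1/2},e^{q-r})\leq r^{-2/5}e^{(q-r)/5}$, we get
\[
\sum_{\ell\in\cB_q\text{ bad}}\frac1\ell\ll\sum_{r\geq q}r^{-6/5}e^{-(r-q)/10}\ll q^{-6/5}.
\]
For the good integers, \eqref{eq:CS3} with $P=\Lambda_r$ gives
\[
\sum_{\ell\in\cB_q\text{ good}}\frac{U_\ell(\cB_r)^2}\ell\ll e^{(y+e\log z)r}\,r^{\frac45\log z-\frac12}\,z^{-(r-q)/10}S_r\leq z^{-(r-q)/10}e^{\gamma_*r}S_r,
\]
because $\log z=0.597\ldots<5/8$. By \eqref{eq:blocks} and Cauchy--Schwarz, $u_\ell^2\ll\sum_{r\geq q}z^{(r-q)/20}U_\ell(\cB_r)^2$ for $\ell\in\cB_q$. Summing over $q\geq q_0$, we obtain
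\begin{equation}\label{eq:unif}
\sum_{\ell\geq\Lambda_{q_0-1}L}\frac{\tr{u_\ell}^2}\ell\ll q_0^{-1/5}+\sum_{r\geq q_0}e^{\gamma_*r}S_r.
\end{equation}
The right side does not depend on $L\geq1$ and tends to $0$ as $q_0\to\infty$. This proves \eqref{eq:tail}.

\subsubsection*{The case $\beta>0$ and $\gamma>\gamma(\beta)$}

Fix $\beta'\in(0,2]$ and $\eps\in(0,1/2)$ such that $\beta'<\beta$ and $\gamma>\max(2,\gamma_*-\beta')+3\eps$. Let $n$ and $r$ be large. Put $P:=\min(\Lambda_r,n)$ and $\rho:=\log\log P\leq r$, and let $\cL$ be the set of integers $\ell\in[L,\min(n,\Lambda_rL)]$. This contains all $\ell\in[L,n]$ with $U_\ell(\cB_r)\neq0$, and Lemma \ref{lem:CS} applies to it.

Take the partition of Lemma \ref{lem:split} and intersect its three sets with $\cB_r$, keeping their names. Since $\beta'<\beta$, we have $H\leq L$, so each $I_j$ meets at most $3L/H$ of the intervals $\mathcal J_i$. Recall that $S_r\ll e^{-\gamma r}$.

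For $\cM_1$, take $K:=e\rho+\eps r$. By Lemma \ref{lem:bad} with $T=P$, the integers $\ell\in\cL$ with $\omega_P(\ell)>K$ have $\sum1/\ell\ll e^{-\eps r}$. For the others we use \eqref{eq:CS3}, with $|\cM_1\cap I_j|\ll L/H$. As $z<e$ and $\gamma_*-1-\beta'>0$,
\[
\sum_{\ell\in\cL}\frac{\tr{U_\ell(\cM_1)}^2}\ell\ll e^{-\eps r}+e^{(1+\eps)r}S_r(\log P)^{\gamma_*-1-\beta'}\ll e^{-\eps r}.
\]
For $\cM_2$, \eqref{eq:CS2} gives
\[
\sum_{\ell\in\cL}\frac{U_\ell(\cM_2)^2}\ell\ll e^rS_r(\log P)^{1+2\eps}\ll e^{-\eps r}.
\]
For $\cM_3$, note that $\cB_r$ is covered by $\cO(e^r)$ dyadic intervals lying above $P^{1/4}$. Hence $\sum_{m\in\cM_3}1/m\ll e^r(\log P)^{-15}$. Also $\sum_{m\in\cB_r}\tau_P(m)^4/m\ll e^r(\log P)^{15}$ by \eqref{eq:mean}. So $\sum_{m\in\cM_3}\tau_P(m)^2/m\ll e^r$, and \eqref{eq:CS1} gives
\[
\sum_{\ell\in\cL}\frac{\tr{U_\ell(\cM_3)}^2}\ell\leq\sum_{\ell\in\cL}\frac{U_\ell(\cM_3)}\ell\ll(e^rS_r)^{1/2}\ll e^{-\eps r}.
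\]
The function $\tr\cdot$ is increasing and subadditive on $\mathbb R_+$. By \eqref{eq:blocks} and Minkowski's inequality, for large $q$ and $n$,
\[
\Big(\sum_{\Lambda_{q-1}L\leq\ell\leq n}\frac{\tr{u_\ell}^2}\ell\Big)^{1/2}\ll\sum_{r\geq q}e^{-\eps r/2},
\]
which proves \eqref{eq:tail}.

\subsubsection*{The case $\beta>2$ and $\gamma=2$}

Fix $q\geq1$, put $\cL_q:=\cB_q\cap[1,n]$, and let
\[
D_j:=\frac1L\#\{(k,\ell):\ell\in\cL_q,\ k\ell\in I_j\}.
\]
Call $j$ \emph{exceptional} if $D_j>Ce^q$, where $C$ is a large absolute constant. We claim that for every integer $J\geq2$,
\begin{equation}\label{eq:exc}
\sum_{\substack{J\leq j<2J\\ j\text{ exceptional}}}D_j^2\ll\frac{Je^{2q}\log n}L.
\end{equation}

Let $\mathcal D$ be the set of integers $d\leq\min(n,\sqrt{2JL})$ lying in $[L,\Lambda_qL]\cup[J/\Lambda_q,2J]$. For $J\leq j<2J$, the smaller entry of each pair counted by $D_j$ belongs to $\mathcal D$. For every $a\geq1$ we have $\sum_{d\in\mathcal D,\,a\mid d}1/d\ll e^q/a$. Put $H:=\lceil3L\rceil$ and, for $x\in\mathbb Z$,
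\[
V(x):=\sum_{d\in\mathcal D}V_d(x),\qquad V_d(x):=\#\{1\leq h\leq H:\ d\mid x+h\}.
\]
The function $V$ is periodic, with mean $\overline V=H\sum_{d\in\mathcal D}1/d\ll Le^q$. For each $h$, at most $H/\gcd(d,d')+1$ values of $h'$ make the conditions $d\mid x+h$ and $d'\mid x+h'$ compatible. So the mean of $V_dV_{d'}$ is at most $(H^2+H\gcd(d,d'))/(dd')$, and the variance of $V$ over a period is at most
\[
H\sum_{d,d'\in\mathcal D}\frac{\gcd(d,d')}{dd'}\leq H\sum_{a\leq n}a\Big(\sum_{d\in\mathcal D,\,a\mid d}\frac1d\Big)^2\ll Le^{2q}\log n.
\]
The large sieve inequality \cite{MV}, in its dual form, states that
\[
\sum_{1\leq x\leq X}\Big|\sum_\nu A_\nu e^{2i\pi\alpha_\nu x}\Big|^2\leq(X+\eta^{-1})\sum_\nu|A_\nu|^2
\]
if the $\alpha_\nu$ are $\eta$-separated modulo $1$. The frequencies of $V$ are fractions with denominators at most $\sqrt{2JL}$, so they are $(2JL)^{-1}$-separated. Therefore
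\[
\sum_{1\leq x\leq2JL}(V(x)-\overline V)^2\ll JL^2e^{2q}\log n.
\]
For each $x\in I_{j-1}$ we have $I_j\subset(x,x+H]$, hence $LD_j\leq2V(x)$. If $j$ is exceptional, this gives $V(x)-\overline V\geq LD_j/4$ for at least $L/2$ values of $x$. These values are different for different $j$, and \eqref{eq:exc} follows.

For $r\geq q$, let $\cM'_{q,r}$ be the union of the sets $I_j\subset\cB_r$ with $j$ exceptional, and let $\cM_{q,r}:=\cB_r\setminus\cM'_{q,r}$. By Cauchy--Schwarz and \eqref{eq:exc},
\[
\sum_{\ell\in\cL_q}\frac{U_\ell(\cM'_{q,r})}\ell=\sum_{\substack{\Lambda_{r-1}\leq j<\Lambda_r\\ j\text{ exceptional}}}c_jD_j\ll\Big(\frac{S_re^{r+2q}\log n}L\Big)^{1/2}\ll e^{q-r/2}\sqrt{\frac{\log n}L}.
\]
The set $\cL_q$ is empty unless $e^q\ll\log n$, so the sum of these terms over all $q\leq r$ is $\cO(\log n/\sqrt L)$. On the other hand, \eqref{eq:CS2} with $P=\Lambda_r$ gives $\sum_{\ell\in\cL_q}U_\ell(\cM_{q,r})^2/\ell\ll e^{q+r}S_r$. For $\ell\in\cL_q$, \eqref{eq:blocks} implies
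\[
\tr{u_\ell}^2\ll\sum_{r\geq q}e^{(r-q)/2}U_\ell(\cM_{q,r})^2+\sum_{r\geq q}U_\ell(\cM'_{q,r}).
\]
Summing over $q\geq q_0$, we conclude that
\[
\sum_{\Lambda_{q_0-1}L\leq\ell\leq n}\frac{\tr{u_\ell}^2}\ell\ll\sum_{r\geq q_0}e^{2r}S_r+\frac{\log n}{\sqrt L}.
\]
Since $\beta>2$, the last term tends to $0$, and \eqref{eq:tail} holds. \qed

\section{Proof of Theorem \ref{thm:main} (iii)}\label{sec:lower}

Let $\chi\geq0$ be smooth, even, supported in $[-1/8,1/8]$ and of integral $2$. Put $\phi:=\chi*\chi$. Then $\phi(0)>0$, $\hat\phi\geq0$, and $\hat\phi\geq1$ on $[-1,1]$. Let $\gamma>1$. For a nonnegative sequence $w=(w_j)_{j\geq1}$ with $\|w\|^2:=\sum_jj\log^\gamma(j+2)w_j^2<\infty$, set
\[
f_w(x):=2\phi(x)\sum_{j\geq1}w_j\cos(2\pi jx).
\]
As $\sum w_j\ll\|w\|$, this function is continuous and compactly supported. Its Fourier transform is $\sum_jw_j(\hat\phi(\lambda-j)+\hat\phi(\lambda+j))$. So $\hat f_w\geq0$ and $\hat f_w\geq w_j$ on $[j,j+1]$, and the rapid decay of $\hat\phi$ gives $\|f_w\|_\gamma\ll\|w\|$.

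Adding a multiple of $\phi$ gives any prescribed value at $0$. By \eqref{eq:unif} and Proposition \ref{prop:tail}, this changes $Y_n$ by a sequence which is tight after centering. In view of \eqref{eq:dec} and \eqref{eq:N}, it is enough to find $w$ such that no centering makes $Y_n$ tight, and for the last assertion, such that none makes $Y_n/\sqrt{\log L}$ tight.

\subsubsection*{A counterexample for $\gamma<2$}

We may assume $\gamma>1$. Take $w_j:=j^{-1}\log^{-3/2}(j+2)$, so that $\|w\|<\infty$. Then $\hat f_w(\lambda)\asymp|\lambda|^{-1}\log^{-3/2}|\lambda|$ for $|\lambda|\geq2$, and \eqref{eq:poisson} gives $u_\ell\asymp(\log(\ell/L))^{-1/2}$ for $\ell\geq2L$. Hence
\[
\frac1n\sum_{\ell\leq n}\tr{u_\ell}^2\to0,\qquad\sum_{\ell\leq n}\frac{\tr{u_\ell}^2}\ell\gg\log\log(n/L)\to\infty.
\]
Lemma \ref{lem:feller} shows that no centering makes $Y_n$ tight.

\subsubsection*{A counterexample for $2\leq\gamma<\gamma_*-\beta$}

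This case also covers the last assertion of (iii), since we may increase $\gamma$. Fix a small $\eps>0$, and consider only those $n$ for which $L\leq(\log n)^{\beta+\eps}$. There are infinitely many. Put $\rho:=\log\log n$ and $\psi(x):=x-x\log x$. Let $\mathcal P$ be the set of primes in $(\rho^2,n^{1/\rho^2}]$, so that $\Sigma:=\sum_{p\in\mathcal P}1/p=\rho+\cO(\log\rho)$. Let $\mathcal A_i$ be the set of products of $i$ distinct primes of $\mathcal P$. If $i=x\rho+\cO(1)$ with $x>0$ fixed, then $\mathcal A_i\subset[L,n^{1/4}]$ for large $n$, and
\begin{equation}\label{eq:count}
\sum_{m\in\mathcal A_i}\frac1m=e^{(\psi(x)+o(1))\rho}.
\end{equation}
Indeed, the sum lies between $(\Sigma-1)^i/i!$ and $\Sigma^i/i!$. The same estimate holds, uniformly, if $\cO(\rho)$ primes are deleted from $\mathcal P$.

Fix $\alpha,\alpha',a>0$, and put $i:=\lfloor\alpha\rho\rfloor$ and $i':=\lfloor\alpha'\rho\rfloor$. Define $w^{(n)}_j:=e^{-a\rho}/j$ if $I_j$ meets $\mathcal A_{i+i'}$, and $w_j^{(n)}:=0$ otherwise. By \eqref{eq:count},
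\begin{equation}\label{eq:norm}
\|w^{(n)}\|^2\ll e^{(\gamma-2a)\rho}\sum_{m\in\mathcal A_{i+i'}}\frac Lm\leq e^{(\gamma+\beta+\eps+\psi(\alpha+\alpha')-2a+o(1))\rho}.
\end{equation}
Suppose that $w\geq w^{(n)}$ termwise. Then $\hat f_w(m/L)\geq e^{-a\rho}L/m$ for $m\in\mathcal A_{i+i'}$. As $\hat f_w\geq0$, \eqref{eq:poisson} and \eqref{eq:count} give, uniformly for $\ell\in\mathcal A_i$,
\begin{equation}\label{eq:large}
u_\ell\geq e^{-a\rho}\sum_{k\in\mathcal A_{i'},\ \gcd(k,\ell)=1}\frac1k=e^{(\psi(\alpha')-a+o(1))\rho}.
\end{equation}

Now take $\alpha'=y$ and $a=\psi(y)-\eps$. Since $e+y=y^2$,
\[
2\psi(y)-\psi(e+y)=y-e+2e\log y=\gamma_*.
\]
If $\eps$ is small and $\alpha<e$ is close to $e$, the exponent in \eqref{eq:norm} is therefore negative, and $\|w^{(n)}\|\to0$. Choose $n_1<n_2<\cdots$ so sparse that $\sum_{\nu'>\nu}\|w^{(n_{\nu'})}\|\leq n_\nu^{-2}$ for all $\nu$, and put $w:=\sum_\nu w^{(n_\nu)}$.

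Let $n=n_\nu\to\infty$. By \eqref{eq:large}, $u_\ell\geq e^{\eps\rho/2}\geq\sqrt{\log L}\geq1$ on $\mathcal A_i$. As $\psi(\alpha)>0$, \eqref{eq:count} shows that $\sum_{\ell\leq n}\tr{v_\ell}^2/\ell\to\infty$, both for $v_\ell=u_\ell$ and for $v_\ell=u_\ell/\sqrt{\log L}$.

It remains to check the other hypothesis of Lemma \ref{lem:feller}. We have $\sum_{j>n^{1/4}}w_j\ll n^{-2}$. For $t\geq n^{1/2}$, the sum $\sum_{k\neq0}\hat\phi(kt-j)$ is $\cO(n^{-2})$ if $|j|\leq n^{1/4}$, and it is $\cO(1)$ for all $j$. By \eqref{eq:poisson}, $u_\ell\ll1/n$ for $n^{1/2}L\leq\ell\leq n$, so $\frac1n\sum_{\ell\leq n}\tr{u_\ell}^2\to0$. Hence no centering makes $Y_n$ or $Y_n/\sqrt{\log L}$ tight. \qed

\section{Proof of Theorem \ref{thm:comp} and related statements}

\begin{proof}[Proof of (i)]
Let $\gamma>4$. By \eqref{eq:CS1} with $P=\Lambda_r$ and by \eqref{eq:mean},
\[
\sum_{\ell\geq L}\frac{U_\ell(\cB_r)}\ell\ll(S_re^{4r})^{1/2}\ll e^{-(\gamma-4)r/2}.
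\]
Thus $\sum_{\ell>RL}|u_\ell|/\ell\to0$ as $R\to\infty$, uniformly in $L$. With \eqref{eq:riemann}, this shows that $\int_0^\infty|\Xi_f|\,dx/x<\infty$ and that $b_n\to\theta\int_0^\infty\tr{\Xi_f}\,dx/x$. By Campbell's formula, the sum of $Z_f$ and this constant has the law of $\sum_{x\in\mathcal X}\Xi_f(x)$, which converges absolutely. This proves the first assertion.

If $f$ has bounded variation, then $\sum_kf(kx)-\hat f(0)/x$ is bounded by the total variation of $f$, so $\Xi_f$ is bounded. We can then argue as in \cite[Section 4]{BN}. By (F2), $|Y_n|\leq\sup|\Xi_f|+\sum_\ell|u_\ell|W_\ell$, which is bounded in $L^2$. By (F3), $X_n-n\delta\hat f(0)$ differs by a sequence bounded in $L^2$ from $f(0)\sum_{\ell<L}W_\ell$. The last sum is Poisson with mean $\theta\log L+\cO(1)$, and both estimates follow.

Finally, let $\beta=0$ and $\gamma_*\leq\gamma<4$. Repeat the last construction of Section \ref{sec:lower} with $\alpha=\alpha'=2$ and $a=2\psi(2)-\eps$. Since $4\psi(2)-\psi(4)=4$, \eqref{eq:norm} again gives $\|w^{(n)}\|\to0$ when $\eps$ is small. By \eqref{eq:count} and \eqref{eq:large},
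\[
\sum_{\ell\in\mathcal A_i}\frac{\tr{u_\ell}}\ell\geq e^{(\eps+o(1))\rho}.
\]
Moreover $u_\ell\geq0$ for $\ell\geq L$, and $\sum_{\ell<L}|u_\ell|/\ell\ll1$. So $b_n\to\infty$ along $(n_\nu)$. Subtracting a multiple of $\phi$ makes $f(0)=0$ and changes $b_n$ by $\cO(1)$. By Theorem \ref{thm:main} (ii), $X_n-n\delta\hat f(0)$ is then not tight.
\end{proof}

\begin{proof}[Proof of (ii)]
Define
\[
e_\ell:=\sum_{|k|\geq\ell/2}{}^{*}\ f\Big(\frac{kL}\ell\Big)-\frac\ell L\int_{|x|>L/2}f(x)\,dx,
\]
where the star means that the terms $k=\pm\ell/2$, if present, have weight $1/2$. Since $m_n(-1)$ is the number of cycles of even length, the stated identity holds with $\eta_n=-\sum_{\ell\leq n}e_\ell a_{n,\ell}$.

On each half-line, the starred sum is a trapezoidal or a midpoint rule of step $L/\ell$, according to the parity of $\ell$. On a cell of length $h$, both rules have an error at most $\frac{h^2}8\int|f''|$. For large $L$, this and \eqref{eq:hyp} give respectively
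\[
|e_\ell|\ll\frac L\ell\int_{|x|>L/2}|f''(x)|\,dx,\qquad|e_\ell|\ll g(L/2)+\frac\ell L\int_{L/2}^\infty g(x)\,dx.
\]
Use the first bound for $\ell\geq L$ and the second for $\ell<L$. As $g$ is monotone and integrable, $g(L/2)\log L\to0$. Hence $\sup_\ell|e_\ell|\to0$ and $\sum_\ell|e_\ell|/\ell\to0$. By (F2), $|\eta_n|\leq\sup_\ell|e_\ell|+\sum_\ell|e_\ell|W_\ell$, which tends to $0$ in $L^2$.
\end{proof}

\begin{example}
\leavevmode
\begin{itemize}
\item A real function satisfying the hypotheses of \cite{BN} has bounded variation and $c_j\ll(1+j)^{-2}$. If $\delta_n=o(n^{-1/\alpha})$, the two corrections in Theorem \ref{thm:comp} (ii) are $\cO(n\delta^\alpha)=o(1)$. So Theorem \ref{thm:comp} contains \cite[Theorem 1.1]{BN} for real test functions.
\item A compactly supported function which is H\"older continuous of order larger than $1/2$ has $\|f\|_\gamma<\infty$ for every $\gamma$. Both limit theorems hold for it at every mesoscopic scale, without the term $b_n$, even if it is nowhere differentiable.
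\item The proof of \eqref{eq:unif} uses only \eqref{eq:blocks} and is valid for $L=1$. Let $F$ be real, continuous and $1$-periodic, with $\sum_{j\geq2}j(\log j)^{\gamma_*}|\hat F(j)|^2<\infty$. Taking $c_j=|\hat F(j)|$ and $u_\ell=\ell\sum_{k\neq0}\hat F(k\ell)$, we get $\sum_\ell\tr{u_\ell}^2/\ell<\infty$. By Lemma \ref{lem:feller}, the macroscopic statistic $\sum_{x\in[0,1)}m_n(e^{2i\pi x})F(x)$ converges in law after centering, for every $\theta>0$. For this conclusion, the condition $F\in H^s$, $s>1$, of \cite{BD} can thus be weakened to $s>1/2$.
\end{itemize}
\end{example}

\end{document}
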